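# Dobrushin–Kotecký–Shlosman theorem up to the critical temperature and Ising universality for a polygonal Markov field

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We study an isometry invariant polygonal Markov field with V-shaped nodes. It is a gas of disjoint simple polygons drawn on a given Poisson line process, in which passing a crossing point with turning angle $\phi$ carries the weight $e^{-\beta}\cos(\phi/2)$. We prove that the field is ordered for every $\beta>\log 2$, and that the Dobrushin–Kotecký–Shlosman theorem holds in this whole range, with a disk as the droplet. We also prove that $\beta=\log 2$ is a critical point of Ising type: the spontaneous magnetisation vanishes there with exponent $1/8$, and the normalised spin correlations have the same near-critical limit as those of the Ising model. The proofs use neither correlation inequalities nor a small parameter.*

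## 1 Introduction and main results

The polygonal Markov fields of Arak [1] and Arak & Surgailis [2] are random colourings of the plane whose phase boundaries lie on Poisson lines. Those with V-shaped nodes are gases of disjoint polygons, and they have long been viewed as isotropic counterparts of the planar Ising model. Nicholls [12] proved that the length-interacting field has a phase transition, and his simulations gave exponents consistent with the Ising ones. Schreiber [17] established for this field, at sufficiently low temperature, the phase separation theorem of Dobrushin, Kotecký & Shlosman (DKS) [6]. For the Ising model that theorem holds at all subcritical temperatures, by work of Ioffe [8] and Ioffe & Schonmann [9]. Their proofs use correlation inequalities which are unavailable for polygonal fields. To our knowledge, no critical point, critical exponent or non-perturbative droplet theorem has been obtained for any such field.

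In this paper we construct a polygonal Markov field with V-shaped nodes for which all three can be obtained. It is not the field of [12, 17], whose behaviour near its critical point remains open. The differences are listed in Subsection 1.1. The proofs have three main ingredients.

- The squared partition function is $\det(I-2e^{-\beta}W)$, where $W$ is a contraction on every line arrangement. This gives decoupling and exponential bounds on contours for all $\beta>\log 2$.
- A subadditive argument along a typical line produces the surface tension. A skeleton calculus then gives the droplet theorem.
- At large scales $I-W$ homogenises to a Dirac operator. We prove this in trace norm and in the presence of the branch points which represent spins.

Several ideas come from earlier work. On the square lattice, the link between Wilson fermions and self-avoiding loops is known from Scharnhorst [16]; for the honeycomb lattice see Brower & Owen [4]. Operator norm bounds and sign twists were used for Kac–Ward matrices by Kager, Lis & Meester [10]. Lis [11] combined them with a null vector to prove criticality of ferromagnetic models on circle patterns, and our Lemma 2.1(c) adapts the argument of these papers. The description of Ising correlations by Dirac operators with branch points goes back to Sato, Miwa & Jimbo, see Palmer [14]. Separated skeleton pieces are taken from [17].

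Among related results, Baxter [3] solved lattice models on line arrangements by the star–triangle relation, which we do not use. Universality of spin correlations is known for isoradial graphs with bounded angles [5] and for weak perturbations of the square lattice model [13]. A quenched Wulff construction for the dilute Ising model is due to Wouts [20].

Throughout, $B(x,r)$ is a disk, $B(r)=B(0,r)$, and $c,C$ are positive constants which may change from line to line.

### 1.1 The polygonal field

Let $\Lambda$ be the isometry invariant Poisson line process, normalised so that a segment of length $r$ meets $2r$ lines on average. We write $\mathbf P,\mathbf E$ for its law and expectation. The lines form a planar graph $\mathcal G$, the *network*, with vertex set $V$ and graph distance $d$. Its faces are called *cells*, and its cycles are called *contours*. The weight of a contour $\theta$ is

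$$w(\theta)=\prod_{v\in V\cap\theta}e^{-\beta}\cos(\phi_v/2),\tag{1.1}$$

where $\phi_v\in(-\pi,\pi)$ is the turning angle at $v$. Thus $\phi_v=0$ when $\theta$ goes straight through $v$. For a family $\gamma$ of disjoint contours, $w(\gamma)$ is the product of their weights.

For finite $U\subset V$, put $P_U(\gamma)=w(\gamma)/Z_U$ on the families of disjoint contours with all vertices in $U$. The spin $\sigma(x)$ equals $1$ or $-1$ according as $x$ is surrounded by an even or odd number of contours. For $\beta>\log 2$ we construct in Section 2 the thermodynamic limit $P=P_V$, with expectation $E$. Put

$$m=\mathbf E\,E\sigma(0),\qquad M_L=\int_{B(L)}\sigma(x)\,dx .$$

The pair $(\Lambda,\sigma)$ is isometry invariant and has the germ Markov property. Indeed, the lines entering a bounded domain can be read off near its boundary. Given the lines, $\sigma$ is a Gibbs field whose interactions involve only the four cells at a vertex.

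The field differs from that of [17] in three respects.

1. We condition on the lines instead of reweighting them, as in the discrete fields of Schreiber & van Lieshout [18]. A line may carry several edges.
2. The length of a contour is measured by counting its crossing points with $\Lambda$.
3. Corners carry the factor $\cos(\phi/2)$.

The FKG lattice condition fails. Either of two opposite cells at a vertex may be the only negative one there, but the two cannot be the only negative ones together.

### 1.2 Determinantal representation

We treat a second network in parallel, the honeycomb lattice with edge length $1/2$ and a cell centred at $0$. Let $k$ be the vertex degree, so $k=4$ or $k=3$. In (1.1) write $e^{-\beta}=2\varrho/k$, where $0<\varrho<1$. For the Poisson network this means $\beta>\log 2$. On the honeycomb lattice each vertex has weight $\varrho/\sqrt3$. There we obtain the plus state of the triangular lattice Ising model, with coupling $\beta_{\rm I}$ given by $e^{-2\beta_{\rm I}}=\varrho/\sqrt3$.

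Let

$$S_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad s(\vartheta)=\begin{pmatrix}\cos(\vartheta/2)\\ \sin(\vartheta/2)\end{pmatrix}.$$

If the edge from $u$ to $v$ has unit direction $e=(\cos\vartheta,\sin\vartheta)$, set

$$\Pi_{uv}=s(\vartheta)s(\vartheta)^T=\tfrac12(I+e_1S_1+e_2S_2).$$

This is an orthogonal projection, and $\Pi_{vu}=I-\Pi_{uv}=J\Pi_{uv}J^{-1}$. In both networks the unit vectors at a vertex sum to zero, so

$$\frac2k\sum_{u\sim v}\Pi_{uv}=\frac2k\sum_{u\sim v}\Pi_{vu}=I.\tag{1.2}$$

Given edge labels $\varsigma_{uv}=\varsigma_{vu}\in\{-1,0,1\}$, define $W^\varsigma$ on $\ell^2(V;\mathbb R^2)$ by

$$(W^\varsigma\psi)(v)=\frac2k\sum_{u\sim v}\varsigma_{uv}\Pi_{uv}\psi(u).$$

By Cauchy–Schwarz and (1.2),

$$|\langle\varphi,W^\varsigma\psi\rangle|\le\frac2k\sum_{(u,v)}|\Pi_{uv}\varphi(v)|\,|\Pi_{uv}\psi(u)|\le\|\varphi\|\,\|\psi\|.\tag{1.3}$$

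Let $W_U^\varsigma$ be the restriction to $U$, and $G_U^\varsigma=(I-\varrho W^\varsigma_U)^{-1}$. Let $Z_U^\varsigma$ be the partition function in which each contour is also weighted by the labels of its edges. We omit $\varsigma$ when $\varsigma\equiv1$. The next lemma is proved in the Appendix.

**Lemma 1.1.** *For finite $U$ we have $Z^\varsigma_U=\det(I-\varrho W_U^\varsigma)^{1/2}>0$ and $Z_U^\varsigma G_U^\varsigma(v,v)=Z^\varsigma_{U\setminus\{v\}}I$. For $u\ne v$,*

$$Z_U^\varsigma G^\varsigma_U(v,u)=\sum\ \prod_{i=1}^n\frac{2\varrho}k\varsigma_{v_{i-1}v_i}\prod_{i=1}^{n-1}\cos\frac{\phi_{v_i}}2\ \ s(\vartheta_n)s(\vartheta_1)^T\,Z^\varsigma_{U\setminus\{v_0,\dots,v_n\}}.\tag{1.4}$$

*The sum is over self-avoiding walks $u=v_0,\dots,v_n=v$ in $U$, and their directions are lifted so that $\vartheta_{i+1}=\vartheta_i+\phi_{v_i}$.*

### 1.3 Surface tension

A *path* is a simple curve in $\mathcal G$ whose endpoints are not vertices. Its weight is again given by (1.1). A *midpoint* is the midpoint of an edge. For points on edges, $d$ denotes the distance between those edges.

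Let $q_U(A)$ be the $P_U$-probability that no contour visits a vertex of $A$, and let $q=q_V$. Put

$$T_U(y,z)=\sum_{\omega:\,y\to z}w(\omega)q_U(\omega),\qquad T=T_V,$$

where the paths $\omega$ have their vertices in $U$.

For two non-vertex points $y,z$ on a line of the network, let $H$ be the open strip between the perpendiculars to that line at $y$ and $z$. Define

$$e^{-Y(y,z)}=\sum_{\omega:\,y\to z\text{ inside }H}w(\omega)\inf_{U\supset V\cap H}q_U(\omega).$$

After adding the horizontal axis to $\Lambda$, we define the surface tension as the limit in probability

$$\tau=\lim_{r\to\infty}r^{-1}Y\big((0,0),(r,0)\big).\tag{1.5}$$

Section 5 shows that this limit exists and is deterministic.

### 1.4 Main results

Write $\mathcal A_{a,L}=\{M_L\le(\pi m-a)L^2\}$, and let $\rho_H$ be the Hausdorff distance.

**Theorem 1.2.** *Let $\beta>\log2$. Then $m>0$ and $2(\beta-\log 2)\le\tau\le2(\beta+\log2)$. For $0<a<2\pi m$ put $R=\sqrt{a/(2\pi m)}$. The following limits hold in $\mathbf P$-probability as $L\to\infty$.*

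*(i) $L^{-1}\log P(\mathcal A_{a,L})\to-2\pi R\,\tau$.*

*(ii) Let $\eta>0$. Conditionally on $\mathcal A_{a,L}$, with probability tending to one, there is a contour $\theta$ with*

$$\min_x\rho_H\big(\theta,\partial B(x,RL)\big)\le\eta L,$$

*and every other contour meeting $B(L)$ has diameter at most $\eta L$.*

*(iii) For some $C=C(\beta)$,*

$$\int_0^{2\pi m}P\big(\text{at least two contours of diameter}>C\log L\text{ meet }B(L)\ \big|\ \mathcal A_{a,L}\big)\,da\to0 .$$

No condition excluding large contours near $\partial B(L)$ is needed. The error terms, however, are less precise than the low temperature ones in [17].

The second theorem shows that $\log2$ is critical. Put $t=\varrho^{-1}-1$, which for the Poisson network equals $e^\beta/2-1$.

**Theorem 1.3.** *Let $\beta\downarrow\log2$.*

*(i) We have $m=t^{1/8+o(1)}$. Moreover, $E\sigma(0)=t^{1/8+o(1)}$ almost surely.*

*(ii) For distinct $x_1,\dots,x_n\in\mathbb R^2$, almost surely,*

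$$\frac{E\prod_i\sigma(x_i/t)}{\prod_iE\sigma(x_i/t)}\longrightarrow F(x_1,\dots,x_n)\in(0,\infty),$$

*along values of $t$ for which the points avoid the network. The function $F$ is deterministic. It equals the limit of the same ratio for the triangular lattice Ising model of Subsection 1.2.*

We make no assertion about $\beta\le\log2$.

Sections 2–4 contain the decoupling, tightness and concentration estimates. Sections 5 and 6 treat the surface tension and skeletons. Theorem 1.2 is proved in Sections 7 and 8. Theorem 1.3 is proved in Section 9, which depends only on Section 2.

## 2 Decoupling lemma

The Appendix provides a random $N_0$, with $\mathbf P(N_0>N)$ decaying faster than any power of $N$, such that the following holds for all $N\ge N_0$.

**(G1)** Cells meeting $B(N^2)$ have diameter at most $\log^2N$. Unit disks there contain at most $\log^4N$ vertices. For vertices $u,v\in B(N^2)$ we have $d(u,v)\ge|u-v|-\log^2N$.

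In particular, $B(r)$ contains at most $(N_0+r)^3$ vertices.

**Lemma 2.1.** *For $U,U'\subset V$ and finite $A\subset U\cap U'$:*

*(a) $q_U(A)\ge2^{-|A|}$;*

*(b) $|\log q_U(A)-\log q_{U'}(A)|\le C|A|\varrho^{\,d(A,U\triangle U')}$;*

*(c) $T_U(y,z)\le C\varrho^{\,d(y,z)}$.*

*The constant depends only on $\varrho$.*

**Proof.** First let $U,U'$ be finite. Then $q_U(A)=Z_{U\setminus A}/Z_U$, so

$$q_U(A\cup A')=q_U(A)\,q_{U\setminus A}(A')\quad\text{for disjoint }A,A'.\tag{2.1}$$

Hence it suffices to prove (a) and (b) for $A=\{v\}$, where $q_U(v)I=G_U(v,v)$.

If $\psi=G_Uf$, then (1.3) gives

$$2\langle f,\psi\rangle-\|f\|^2=\|\psi\|^2-\|\varrho W_U\psi\|^2\ge0 .$$

This proves (a). The Neumann series of $G_U(v,v)$ and $G_{U'}(v,v)$ agree in all orders below $d(v,U\triangle U')$. Together with (1.3) and (a), this proves (b).

In (c), paths with at most one vertex are harmless. Split the others into a bounded number of groups according to their first two and last two vertices. Fix a group, with first vertex $u$ and last vertex $v$. At $u$ and $v$, give the label $0$ to all edges except the prescribed first and last ones. Draw a generic simple polygonal arc from $v$ to $u$. Label each remaining edge by $(-1)^{j}$, where $j$ is its number of crossings with the arc.

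A contour disjoint from a walk joining $u$ to $v$ does not separate these points. Hence the last factor in (1.4) equals the unsigned partition function. The walk and the arc together form a closed curve. By Whitney's formula [19], its rotation number plus its number of self-crossings is odd. So the product of the labels along the walk, times $s(\vartheta_n)s(\vartheta_1)^T$, is the same matrix of norm one for all walks in (1.4). The group therefore contributes at most

$$\frac{Z_U^\varsigma}{Z_U}\,\|G_U^\varsigma(v,u)\|\le\frac{\varrho^{\,d(u,v)}}{1-\varrho}.$$

This proves (c).

By (b), $q_U(A)$ converges along every exhaustion of an infinite set, to a limit independent of the exhaustion. For a finite family $\Gamma$ of disjoint contours in $U$,

$$P_U(\Gamma\subset\gamma)=w(\Gamma)q_U(\Gamma).\tag{2.2}$$

Thus the measures converge too. This defines $P_U$ for all $U$, and (a)–(c), (2.1) and (2.2) pass to the limit. $\Box$

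We shall often cut contours into paths, apply (2.1), and sum over the paths one at a time using (c). For example,

$$P_U(\text{some contour visits both }u\text{ and }v)\le C\varrho^{\,d(u,v)}.\tag{2.3}$$

With (G1), this shows that the contours meeting or surrounding a bounded set have tight diameters, uniformly in $U$. Spins and their correlations therefore pass to the limit, and so does the following Markov property. Given the contours not contained in any of finitely many disjoint squares, the configurations in the squares are independent. Each has law $P_U$, where $U$ is the set of unused vertices in that square. By (2.1) and (2.2), given $\theta\in\gamma$ the remaining contours have law $P_{V\setminus\theta}$.

Let $X$ be a finite set of points off the network. Draw a ray from each of them, avoiding the vertices. Let $W_X=W^\varsigma$, where $\varsigma$ changes sign at each crossing with a ray. Other choices of rays conjugate $W_X$ by a diagonal matrix of signs. Put

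$$\nu_n(X,U)=\sum_{v\in U}\operatorname{tr}\big((W_X)_U^n-W_U^n\big)(v,v),\qquad\nu_n(X)=\nu_n(X,V).$$

**Lemma 2.2.** *We have $|\nu_n(X,U)|\le C(n+N_0+\max_{x\in X}|x|)^3$ and*

$$2\log E_U\prod_{x\in X}\sigma(x)=-\sum_{n\ge1}\frac{\varrho^n}n\,\nu_n(X,U).\tag{2.4}$$

*In particular $m>0$.*

**Proof.** The product of spins is the product of the labels over all edges of $\gamma$. For finite $U$ the expectation is thus $Z^\varsigma_U/Z_U$, and (2.4) follows by expanding the logarithms of the determinants.

Only closed walks of length $n$ winding around a point of $X$ contribute to $\nu_n$. The diameter of such a walk is at least the distance from that point to any of its vertices. By (G1), the walk lies in a disk of radius $C(n+N_0+\max|x|)$ about $0$. Diagonal blocks of powers of a contraction have norm at most one. This gives the bound, and dominated convergence extends (2.4) to infinite $U$. $\Box$

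In Sections 3–8 the network is the Poisson one, $\beta>\log 2$ is fixed, and $\alpha=L^{1/4}$. The statements hold with $\mathbf P$-probability tending to one as $L\to\infty$, all other parameters being fixed. The preceding proof gives

$$|E_U\sigma(x)-E\sigma(x)|\le e^{-c\alpha}\quad\text{if }x\in B(L)\text{ and }U\supset V\cap B(x,\alpha),\tag{2.5}$$

because the terms with $n\le\alpha/2$ in the two series agree.

## 3 Exponential tightness bounds

Call a contour *large* if its diameter exceeds $\alpha$. Let $\mathcal L$ be the family of large contours which meet or surround a point of $B(L)$. Let $\mathcal T_K$ be the event that these contours lie in $B(KL)$, have diameters summing to at most $KL$, and can be covered by $KL/\alpha$ disks of radius $\alpha$.

**Lemma 3.1.** *There is $c>0$ such that $P(\mathcal T_K^c)\le e^{-cKL}$ for every sufficiently large fixed $K$.*

**Proof.** A contour of $\mathcal L$ reaching distance $r\ge KL$ from $0$ has diameter at least $r-L$. By (2.3) and (G1), such a contour exists with probability at most $e^{-cKL}$.

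On each large contour in $B(KL)$ mark a midpoint. Going around it, repeatedly mark the first midpoint at distance at least $\alpha/4$ from the previous mark. This cuts the contour into at least two paths of diameter at most $\alpha$. All but one have endpoints at graph distance at least $\alpha/5$.

Each mark has $O(L^3)$ possible positions, and it either starts a new contour or does not. By (2.2) and Lemma 2.1(c), a family with $n$ marks in total occurs with probability at most $(CL^3\varrho^{\alpha/10})^n$. Sum over $n\ge KL/\alpha$. $\Box$

## 4 Concentration of the magnetisation

Let $|\operatorname{Int}\mathcal L|$ be the area of the union of the interiors of the contours in $\mathcal L$.

**Lemma 4.1.** *For $K,\varepsilon>0$ there is $c>0$ such that*

$$P\Big(\mathcal T_K,\ M_L\le m\big(\pi L^2-2|\operatorname{Int}\mathcal L|\big)-\varepsilon L^2\Big)\le e^{-cL^{4/3}}.$$

**Proof.** Consider the squares $Q\subset B(L)$ of a grid of mesh $L^{1/3}$. Let $\mathcal F$ be generated by the contours not contained in any of them. Given $\mathcal F$, the variables $\int_Q\sigma$ are independent and bounded by $L^{2/3}$. The rest of $B(L)$ has area $O(L^{4/3})$. Hoeffding's inequality gives

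$$P\big(|M_L-E(M_L|\mathcal F)|>\varepsilon L^2/2\big)\le e^{-cL^{4/3}}.$$

On $\mathcal T_K$, the squares met by large contours have total area $O(L^{3/4}L^{2/3})=o(L^2)$. In any other square $Q$, the revealed contours stay within distance $\alpha$ of $\partial Q$. At points farther than $2\alpha$ from $\partial Q$, (2.5) gives

$$E(\sigma(x)|\mathcal F)=\pm E\sigma(x)+o(1).$$

The sign is constant on this part of $Q$, and it is negative only if $Q\subset\operatorname{Int}\mathcal L$.

Finally, the mean ergodic theorem for $\Lambda$ gives

$$\mathbf E\sum_Q\Big|\int_Q(E\sigma(x)-m)\,dx\Big|=o(L^2).$$

Hence on $\mathcal T_K$ we have $E(M_L|\mathcal F)\ge m(\pi L^2-2|\operatorname{Int}\mathcal L|)-o(L^2)$. $\Box$

## 5 Existence and properties of surface tension

### 5.1 Gluing paths

For each $K$, the following holds with probability tending to one; see the Appendix.

**(G2)** Any two vertices $u,v\in B(KL)$ are joined by a simple arc of $\mathcal G$, called a *connector*, with three properties: it lies within $L^{4/5}$ of $[u,v]$, it has at most $3|u-v|+L^{4/5}$ vertices, and it has at most $L^{4/5}$ corners. Also $d(u,v)\ge|u-v|-C\log L$, and lines meeting $B(2KL)$ cross at angles at least $L^{-5}$.

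**Lemma 5.1.** *Let $c_0,\dots,c_n\subset B(KL)$ be disjoint simple arcs of $\mathcal G$, with at most $\eta L$ vertices and $O(L^{4/5})$ corners in total. Assume that $c_0$ starts and $c_n$ ends at a non-vertex point.*

*For $1\le i\le n$, let $\Omega_i$ be a set of paths in $B(KL)$ with common endpoints. Assume that each visits a vertex of $c_{i-1}$, later visits a vertex of $c_i$, and avoids the other arcs and the two points just named. Assume that paths from different sets are at distance at least $\alpha$.*

*Then there is a set $\Xi$ of paths from the start of $c_0$ to the end of $c_n$, each made of pieces of $c_0,\omega_1,c_1,\dots,\omega_n,c_n$ with $\omega_i\in\Omega_i$, such that*

$$\sum_{\omega\in\Xi}w(\omega)\inf_Uq_U(\omega)\ge e^{-C\eta L}\prod_i\sum_{\omega\in\Omega_i}w(\omega)q(\omega).$$

*Here $C=C(\beta)$, and $U$ ranges over sets containing the vertices of the arcs and all vertices within distance $\alpha$ of the paths. If instead $c_n=c_0$ and $n\ge3$, the same holds with $\Xi$ a set of contours, the conditions on the two endpoints being dropped.*

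**Proof.** In $\omega_i$ choose a stretch from a vertex of $c_{i-1}$ to a vertex of $c_i$ with no other vertex on these arcs. Trim it to the midpoints of its first and last edges, and call the result $\omega_i'$. Summing over the two discarded ends by Lemma 2.1(c) gives

$$\sum_{\Omega_i}wq\le C\sum_{\omega_i'}w(\omega_i')q(\omega_i').$$

Join the $\omega_i'$ along the arcs. The resulting simple curve $\omega$ determines the $\omega_i'$. By (G2), the added vertices have total weight at least $e^{-\beta\eta L-o(L)}$. By (2.1) and Lemma 2.1(a),(b),

$$q_U(\omega)\ge2^{-\eta L-1}\prod_iq(\omega_i').$$

Multiplying these bounds proves the lemma. $\Box$

### 5.2 The limit and its uniformity

Let $T^\circ(y,z)$ be the part of $T(y,z)$ coming from paths which stay within distance $|y-z|+\alpha$ of both $y$ and $z$.

**Lemma 5.2.** *The limit (1.5) exists, is deterministic, and satisfies the bounds in Theorem 1.2. For $K,\eta>0$:*

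*(a) $T^\circ(y,z)\le e^{-\tau|y-z|+\eta L}$ for all midpoints $y,z\in B(KL)$.*

*(b) For fixed distinct $x,x'$ there are points $y,z$, within $\eta L$ of $Lx,Lx'$ respectively, with $T(y,z)\ge e^{-(\tau|x-x'|+\eta)L}$.*

**Proof.** Paths in adjacent strips can be concatenated. By (2.1), $Y$ is therefore subadditive along the axis. It is stationary, and horizontal translations act ergodically on $\Lambda$.

Suppose $[y,z]$ contains $n$ vertices. The straight path and Lemma 2.1(a) give $Y(y,z)\le n(\beta+\log2)$. A walk meets at most one new line at each step, so $d(y,z)\ge n-C$. Lemma 2.1(c) then gives $Y(y,z)\ge n(\beta-\log2)-C$. Since $n$ is Poisson with mean $2|y-z|$, Kingman's theorem proves the first assertion. The upper bound on $Y$ allows passage from integer to real lengths.

Fix a small $\eta'$. On each line mark the points whose distance from the foot of the perpendicular from $0$ is a multiple of $\eta'L$. Call a line *good* if

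$$|Y(y,z)-\tau|y-z||\le\eta'L$$

for all its marked points in $B(5KL)$. By Mecke's formula and isometry invariance, the expected number of bad lines meeting $B(5KL)$ is $o(L)$.

The lines passing within $\eta'L$ of two given points of $B(KL)$ contain a member of a fixed finite partition of the rescaled line space. Each member contains at least $cL$ lines. So there is a good line passing that close to every pair of points. Since $T\ge e^{-Y}$, this proves (b).

In (a), Lemma 2.1(c) suffices if $|y-z|=O(\eta'L)$. Otherwise take a good line passing within $\eta'L$ of $y$ and $z$. Its angle with $[y,z]$ is $O(\eta'L/|y-z|)$. Hence it has marked points $y',z'$, within $C\eta'L$ of $y,z$, whose strip contains the $\eta'L$-neighbourhood of every path counted in $T^\circ(y,z)$.

Split these paths into four groups by their first and last vertices. For one group, let $c_0$ run from $y'$ along the line for a distance of about $\eta'L/2$ into the strip, and then follow a connector to the first vertex. Erase any loops. Define $c_1$ similarly at the other end. Lemma 5.1 with $n=1$ gives

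$$e^{-Y(y',z')}\ge e^{-C\eta'L}\,T^\circ(y,z).$$

Taking $\eta'$ small proves (a). $\Box$

## 6 Skeleton estimates

For a set $F$, let $F^r$ be its closed $r$-neighbourhood. For a family $\Gamma$ of $n$ curves, let $\operatorname{len}_r(\Gamma)$ be the infimum of the lengths of finite unions of segments $F$, with at most $n$ components, such that $\Gamma\subset F^r$.

**Lemma 6.1.** *Fix $K,n,r,\lambda,\eta>0$. Then*

$$\sum_\Gamma w(\Gamma)q(\Gamma)\le e^{-(\tau\lambda-\eta)L}.$$

*The sum is over families of at most $n$ disjoint contours in $B(KL)$, each of diameter at least $rL$, with $\operatorname{len}_{rL}(\Gamma)\ge\lambda L$. The same bound holds for single paths with prescribed endpoints.*

**Proof.** Put $\ell=rL/4$. A *piece* is a subpath running from a midpoint, its *start*, to the first midpoint at distance at least $\ell$ from the start. We choose pieces successively. Let $\Sigma$ be the union of those already chosen.

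Suppose that a midpoint $z$ of some curve is farther than $\ell+2\alpha$ from $\Sigma$. If that curve has no midpoint within $2\alpha$ of $\Sigma$, choose any piece on it. This happens at most once per curve. Otherwise follow the curve from $z$ to the first midpoint $y$ within $2\alpha$ of $\Sigma$, and choose the piece going from $y$ back towards $z$. In the second case, join $y$ by a segment to an earlier start at distance at most $\ell+3\alpha$.

The pieces are at mutual distances at least $\alpha$, so the procedure stops. The starts and the joining segments then form a set $F$ admissible for $\operatorname{len}_{rL}(\Gamma)$. Consequently there are at least

$$j=\lceil\lambda L/(\ell+3\alpha)\rceil$$

pieces. Note that $j$ is bounded. In each of the first $j$ pieces, keep the subpath $\omega_i$ between two midpoints $y_i,z_i$ at maximal distance. This path is counted in $T^\circ(y_i,z_i)$, and $|y_i-z_i|\ge\ell$.

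The rest of $\Gamma$ can be cut into a bounded number of paths. All endpoints and their pairings can be chosen in at most $L^C$ ways. Sum over the remaining paths by Lemma 2.1(c). By Lemma 2.1(b), $q(\bigcup\omega_i)\le2\prod q(\omega_i)$. The total is at most

$$L^C\max\prod_{i\le j}T^\circ(y_i,z_i).$$

Now apply Lemma 5.2(a) with a sufficiently small error. $\Box$

**Lemma 6.2.** *Consider simple polygons in $B(K)$.*

*(a) If $\Gamma$ consists of $n$ polygons with disjoint interiors of areas $A_1,\dots,A_n$, then for $r\le1$,*

$$\operatorname{len}_r(\Gamma)\ge\sqrt\pi\Big(\sqrt{\textstyle\sum_iA_i}+\sum_i\sqrt{A_i}\Big)-C(n,K)\sqrt r .$$

*(b) For $R,\eta>0$ there are $\kappa,r>0$ with the following property. A polygon of area at least $\pi R^2-\kappa$ and with $\operatorname{len}_r\le2\pi R+\kappa$ is within Hausdorff distance $\eta$ of a circle of radius $R$.*

**Proof.** (a) By the Brunn–Minkowski inequality, the part of $\Gamma^s$ outside all the polygons has area at least $2s\sqrt{\pi\sum A_i}$. By the same inequality, the part inside the $i$-th polygon has area at least

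$$A_i-\big(\sqrt{A_i}-\sqrt\pi s\big)_+^2\ge2s\sqrt{\pi A_i}-\pi s^2 .$$

If $F$ is admissible, then $\Gamma^s\subset F^{s+r}$. The latter set has area at most $2(s+r)\operatorname{length}(F)+n\pi(s+r)^2$. Take $s=\sqrt r$.

(b) Suppose there are counterexamples with $\kappa,r\to0$. Pass to Hausdorff limits $\theta_\infty\subset F_\infty$ of the polygons and of their connected sets $F$. Gołąb's theorem says that length is lower semicontinuous for connected compact sets [7]. Thus $F_\infty$ is connected and has length at most $2\pi R$.

The union $O$ of the bounded components of $\mathbb R^2\setminus\theta_\infty$ has area at least $\pi R^2$. Its boundary lies in $\theta_\infty$. By the equality case of the isoperimetric inequality, $O$ is a disk of radius $R$ up to a null set, and $\theta_\infty$ contains the bounding circle. A connected set containing this circle and any further point has greater length. Hence $\theta_\infty$ is the circle, a contradiction. $\Box$

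## 7 Lower bound

**Lemma 7.1.** *With $a,R$ as in Theorem 1.2 and any $\varepsilon>0$,*

$$P(\mathcal A_{a,L})\ge e^{-(2\pi R\tau+\varepsilon)L}.$$

**Proof.** Choose $R<R'<R''<1$. Take a regular $n$-gon inscribed in $\partial B(R'')$ with inradius greater than $R'$. Shorten each side by a small $\eta$ at both ends, obtaining segments $[x_i,x_i']$. Surround them by tubes of width $\eta'\ll\eta$, which are at positive distances from one another.

Apply Lemma 5.2(b), with error $\eta''\ll\eta'$, to obtain endpoints $y_i,z_i$ near $Lx_i,Lx_i'$. We claim that most of $T(y_i,z_i)$ comes from paths in the dilated tube.

Paths leaving $B(KL)$ contribute at most $e^{-cKL}$, as one sees by cutting at a midpoint outside that disk. A connected set containing three points has length at least half the perimeter of their triangle. So for small $r$ and $\eta''$, a path leaving the tube satisfies

$$\operatorname{len}_{rL}\ge(|x_i-x_i'|+c')L,$$

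where $c'>0$ depends only on the tubes. Lemma 6.1 proves the claim.

At the cost of a factor $4$, fix the first and last vertices of the paths in each tube. Join consecutive ones by connectors. Lemma 5.1 and (2.2) give a set $\Xi$ of contours with

$$\sum_{\theta\in\Xi}P(\theta\in\gamma)\ge e^{-(2\pi R''\tau+Cn\eta)L}.$$

Each $\theta\in\Xi$ follows the sides of the dilated polygon in order, within distance $C\eta L$. It therefore surrounds $B(R'L)$. By (2.5) and the ergodic theorem, uniformly in $\theta$,

$$E(M_L\mid\theta\in\gamma)\le\big(\pi m-2\pi mR'^2+Cn\eta+o(1)\big)L^2 .$$

Since $2\pi mR'^2>a$ and $|M_L|\le\pi L^2$, Markov's inequality gives $P(\mathcal A_{a,L}\mid\theta\in\gamma)\ge c>0$ for small $\eta$. At most $L^3$ contours of $\Xi$ are present at once. Hence

$$P(\mathcal A_{a,L})\ge cL^{-3}\sum_{\theta\in\Xi}P(\theta\in\gamma).$$

Take $R''$ close to $R$ and then $\eta$ small. $\Box$

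## 8 Proof of the phase separation theorem

Put $A=\pi R^2=a/(2m)$. Call an event *negligible* if its probability is at most $e^{-(2\pi R\tau+c)L}$ for some $c>0$. By Lemma 7.1, such events have conditional probability tending to zero given $\mathcal A_{a,L}$. Fix $K$ so that $\mathcal T_K^c$ is negligible.

### 8.1 Upper bound

By Lemma 4.1, on $\mathcal A_{a,L}$ we have $|\operatorname{Int}\mathcal L|\ge(A-\varepsilon)L^2$ outside a negligible event. On $\mathcal T_K$, the contours of $\mathcal L$ with diameter below $\varepsilon L$ enclose total area at most $K\varepsilon L^2$.

Let $\Gamma$ consist of the outermost contours among the others. There are at most $K/\varepsilon$ of them, and their areas $A_iL^2$ satisfy

$$\sum_iA_i\ge A-(K+1)\varepsilon .\tag{8.1}$$

By Lemma 6.2(a),

$$\operatorname{len}_{rL}(\Gamma)\ge\Big(2\sqrt{\pi(A-(K+1)\varepsilon)}-C\sqrt r\Big)L.$$

Apply (2.2) and Lemma 6.1, taking first $r$ and then $\varepsilon$ to zero. With Lemma 7.1, this proves (i).

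### 8.2 Existence and shape of the large contour

Fix a small $\kappa>0$ and take $\varepsilon\ll\kappa$. If all $A_i\le A-\kappa$, then (8.1) gives

$$\sum_i\sqrt{A_i}\ge\frac{A-(K+1)\varepsilon}{\sqrt{A-\kappa}}\ge\sqrt A+c\kappa .$$

By Lemmas 6.2(a) and 6.1, this case is negligible. So we may assume that some contour $\theta\subset B(KL)$ encloses area at least $(A-\kappa)L^2$.

By Lemma 6.1, it is also negligible that $\operatorname{len}_{rL}(\theta)>(2\pi R+\kappa)L$. For small $\kappa,r$, Lemma 6.2(b) places $\theta$ within distance $\eta L$ of a circle of radius $RL$.

The sum of $P(\theta\in\gamma)$ over all contours in $B(KL)$ of such area is at most $e^{-(2\pi R\tau-C\kappa)L}$, again by Lemmas 6.1 and 6.2(a). Given $\theta\in\gamma$, estimate (2.3) bounds by $e^{-c\eta L}$ the probability of another contour meeting $B(L)$ with diameter above $\eta L$. For $\kappa\ll\eta$, the presence of two such contours is therefore negligible. This proves (ii).

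### 8.3 Excluding intermediate contours

Fix $a_1<2\pi m$ and a small $\eta$. By (ii) and bounded convergence, it suffices to exclude contours with diameters in $[C\log L,\eta L]$. Put

$$f(y)=-\log P(M_L\le\pi mL^2-y).$$

This function is nondecreasing. By (i), $0\le f\le CL$ on $(-\infty,a_1L^2]$.

A contour meeting $B(L)$ with diameter in $[s,2s]$ lies in one of at most $L^3$ fixed squares of side $5s$. Condition on all contours not contained in that square. By (2.3) and (G2), the conditional probability of such a contour is at most $L^Ce^{-cs}$. Changing the configuration in the square changes $M_L$ by at most $50s^2$. Thus, with $y=aL^2$,

$$P(\text{such a contour exists}\mid\mathcal A_{a,L})\le L^C\exp\big(-cs+f(y)-f(y-50s^2)\big).\tag{8.2}$$

Monotonicity of $f$ gives

$$\int_0^{a_1L^2}\big(f(y)-f(y-50s^2)\big)\,dy\le CLs^2 .$$

So the increment in (8.2) exceeds $cs/2$ only on a set of $y$ of measure at most $CLs$. Summing over dyadic $s\le\eta L$, we discard a set of $a$ of measure at most $C\eta$. For the remaining $a$, the sum of (8.2) over dyadic $s\ge C'\log L$ tends to zero if $C'$ is large. The choice of $C'$ depends only on $\beta$. Let $\eta\to0$ and $a_1\uparrow2\pi m$. This completes the proof of Theorem 1.2. $\Box$

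## 9 Proof of the universality theorem

### 9.1 Reduction to traces

We again consider both networks. Put

$$D=I-W_X,\qquad \mathcal R_X=(I+ND)^{-1}.$$

For an integer $p$, to be fixed below,

$$\mathcal R_X^p=\sum_{n\ge0}b_n(N)W_X^n,\qquad b_n(N)=\binom{n+p-1}n\frac{N^n}{(1+N)^{n+p}} .$$

The $b_n$ are negative binomial probabilities. Hence $\|\mathcal R_X\|\le1$ and

$$\sum_{n\ge KN}b_n(N)\le Ce^{-cK}\qquad(N\ge1).\tag{9.1}$$

Define

$$\Theta_X(N)=\sum_nb_n(N)\nu_n(X)=\sum_v\operatorname{tr}(\mathcal R_X^p-\mathcal R_\emptyset^p)(v,v).$$

For $n\ge1$, a beta integral gives $\int_0^{1/t}(1-tN)^{p-1}b_n(N)\,dN/N=\varrho^n/n$. So Lemma 2.2 becomes

$$2\log E\prod_{x\in X}\sigma(x)=-\int_0^{1/t}(1-tN)^{p-1}\,\Theta_X(N)\,\frac{dN}N .\tag{9.2}$$

It also gives the crude bound

$$|\Theta_{\{0\}}(N)|\le C\min(N,1)(N+N_0)^3.\tag{9.3}$$

We shall show that $\Theta_X(N)$ has a limit which does not depend on the network.

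### 9.2 Coarse graining

Let $h=N^{1/100}$. Let $\zeta_h$ be the dilation to $B(h)$ of a fixed smooth radial probability density on $B(1)$. Let $\lambda_0$ be the vertex density of the network. We include in the definition of $N_0$ the following condition, verified in the Appendix. Here $e$ denotes the unit direction of an edge $[u,v]$.

**(G3)** For $N\ge N_0$ and $x\in B(N^2)$,

$$\sum_v\zeta_h(x-v)=\lambda_0+O(h^{-1/4}),\qquad\sum_{[u,v]\subset B(x,2h)}|u-v|^2\le Ch^2,$$

$$\sum_{[u,v]}e\otimes e\int_{[u,v]}\zeta_h(x-y)\,d\ell(y)=\frac{k\lambda_0}8I+O(h^{-1/4}).$$

Assume from now on that $N\ge N_0$ is large. Assume also that $X$ has a bounded number of points, at mutual distances at least $\delta N$. Constants may depend on this number and on $\delta$, but not on the network.

A *spinor* is a two-valued $\mathbb R^2$-valued function which changes sign around each point of $X$. Cutting along the rays identifies spinors with ordinary functions, and $W_X$ acts naturally on spinors on $V$. Values at nearby points are compared by continuation along a specified edge, or within a disk free of $X$. The properties of $\Pi_{uv}$ give

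$$\langle\psi,D\psi\rangle=\frac1k\sum_{[u,v]}|\psi(u)-\psi(v)|^2,\qquad\langle\psi,JD\psi\rangle=0 .\tag{9.4}$$

Call $\psi$ *slow* if $\|\psi\|+N\|D\psi\|\le C$. If $\|f\|\le1$, then $\psi=\mathcal R_Xf$ is slow, because $ND\psi=f-\psi$.

Choose a smooth cutoff $\chi$ with $|\nabla\chi|\le C/h$. It vanishes within distance $4h$ of $X$ and outside $B(N^2/2)$. It equals one on $B(N^2/4)$ beyond distance $5h$ from $X$. Put

$$\Psi_0(x)=\sum_v\zeta_h(x-v)\psi(v),\qquad(\iota\psi)(x)=N\lambda_0^{-1/2}(\chi\Psi_0)(Nx).$$

By (G3) and Schur's test, $\iota$ is uniformly bounded from $\ell^2$ to $L^2(\mathbb R^2)$. Its values are spinors branching at $\bar X=X/N$. Write $S\cdot\nabla=S_1\partial_1+S_2\partial_2$.

**Lemma 9.1.** *There is an absolute $c_0>0$ such that, for slow $\psi$:*

*(a) $\|1_{B(N^2/5)}(\psi-\iota^*\iota\psi)\|\le CN^{-c_0}$.*

*(b) For smooth spinors $\varphi$ compactly supported in $B(N/5)\setminus\bar X$,*

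$$\Big|\langle\iota ND\psi,\varphi\rangle+\tfrac14\langle\iota\psi,S\cdot\nabla\varphi\rangle\Big|\le CN^{-c_0}\Big(\|\nabla\varphi\|+\Big\|\frac\varphi{\operatorname{dist}(\cdot,\bar X)}\Big\|\Big).$$

*(c) For a fixed smooth compactly supported function $g$, the spinor $g(\cdot/N)\psi$ is slow. Its image under $\iota$ is $g\,\iota\psi+o(1)$.*

**Proof.** Work first in the original coordinates. For $x\in B(N^2/2)$ define

$$\mathrm{osc}(x)^2=h^3\sum_{[u,v]\subset B(x,10h)}|\psi(u)-\psi(v)|^2 .$$

By (9.4), $\|\mathrm{osc}\|_{L^2}^2\le Ch^5/N$. Any two vertices in $B(x,2h)$ can be joined along the boundaries of the cells met by their segment. By (G1), this takes at most $h^3$ edges. If $\operatorname{dist}(x,X)\ge4h$, their values thus differ by at most $\mathrm{osc}(x)$. Consequently,

$$\psi(u)=\lambda_0^{-1}\Psi_0(x)+O\big(h^{-1/4}|\Psi_0(x)|+\mathrm{osc}(x)\big),\qquad u\in B(x,2h).\tag{9.5}$$

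If $\operatorname{dist}(x,X)\le7h$, travel from $u$ to the cell containing the branch point, around it, and back. The sign changes, so

$$|\psi(u)|\le C\,\mathrm{osc}(x),\qquad u\in B(x,2h).\tag{9.6}$$

Averaging (9.5) and (9.6) against $\zeta_h(x-u)$ proves (a).

For (b), identity (1.2) gives, on the support of $\chi$,

$$\sum_v\zeta_h(x-v)(D\psi)(v)=\frac2k\sum_{(u,v)}\big(\zeta_h(x-u)-\zeta_h(x-v)\big)\Pi_{uv}\psi(u)=\sum_j\partial_j\mathcal J_j(x),$$

where

$$\mathcal J_j(x)=\frac2k\sum_{(u,v)}e_j\int_{[u,v]}\zeta_h(x-y)\,d\ell(y)\ \Pi_{uv}\psi(u).$$

Insert (9.5). The two orientations of an edge combine into $e_j(\Pi_{uv}-\Pi_{vu})=e_j\sum_ie_iS_i$. By (G3),

$$\mathcal J_j=\tfrac14S_j\Psi_0+O\big(h^{-1/4}|\Psi_0|+\mathrm{osc}\big).$$

Multiply the divergence identity by $\chi$ and integrate against the test spinor. The terms containing $\nabla\chi$ lie within distance $5h$ of $X$. By (9.6) they are $O(\mathrm{osc}/h)$. Rescaling gives (b).

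For (c), the squared norm of $N[D,g(\cdot/N)]\psi$ is at most $C\sum|u-v|^2|\psi(u)|^2$, with the sum restricted to a disk of radius $O(N)$. By (G3), (9.5) and (9.6), this is at most $C(\|\chi\Psi_0\|^2+\|\mathrm{osc}\|^2)\le C$. The last assertion follows from $h/N\to0$. $\Box$

### 9.3 Compactness and singular values

**Lemma 9.2.** *There is an absolute integer $p$ such that the singular values of $1_{B(KN)}\mathcal R_X^p$ satisfy*

$$s_j\le CK^pj^{-2}\qquad(K,j\ge1).$$

*If $\bar X$ is fixed and $\psi_N$ are slow with $N\to\infty$, then $\iota\psi_N$ is precompact in $L^2_{\rm loc}$.*

**Proof.** Let $g$ be a smooth cutoff supported in a disk of radius $\delta/10$. If a point of $\bar X$ lies within $\delta/3$ of its centre, call that point $x_0$. Otherwise choose any $x_0$ at distance $\delta/3$ from the centre. On this disk our spinors can be identified with spinors branching only at $x_0$.

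Let $\mathcal H$ be the completion of the smooth compactly supported spinors on $\mathbb R^2\setminus\{x_0\}$ in the norm $\|\nabla\varphi\|$. Their angular frequencies are half-integers, so

$$\|\varphi/|x-x_0|\|\le2\|\nabla\varphi\|.$$

Since $(S\cdot\nabla)^2=\Delta$, the map $S\cdot\nabla:\mathcal H\to L^2$ is an isometry. It is onto. Indeed, a spinor orthogonal to its range is antiholomorphic, and no half-integer power is square integrable on the plane.

Apply Lemma 9.1(b) to $g\varphi$. It gives

$$|\langle g\,\iota\psi,S\cdot\nabla\varphi\rangle|\le C\|\varphi\|_{L^2(\operatorname{supp}g)}+CN^{-c_0}\|\nabla\varphi\|.$$

Take a grid of mesh $1/M$ with a corner at $x_0$. Require $\varphi$ to have mean zero on every square meeting $\operatorname{supp}g$. This imposes at most $CM^2$ linear conditions, and the Poincaré inequality then gives $\|\varphi\|_{L^2(\operatorname{supp}g)}\le C\|\nabla\varphi\|/M$.

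It follows that $g\,\iota\psi$ is within $C(M^{-1}+N^{-c_0})$ of a subspace of dimension at most $CM^2$. That subspace depends only on $g,x_0,M$. This proves precompactness.

For $K\le N^{c_0/3}$, cover $B(K+1)$ by $CK^2$ such disks and take $M=K^3$. With Lemma 9.1(a), we see that $1_{B(KN)}\mathcal R_X$ is within $C/K$ in norm of an operator of rank at most $CK^8$. For $K>N^{c_0/3}$, its own rank is at most $C(KN)^3$. In both cases the rank is at most $CK^{C_0}$, for an absolute integer $C_0$.

Put $p=2C_0$. By (G1) and (9.1), inserting the indicators of $B(2^iKN)$ between the factors of $1_{B(KN)}\mathcal R_X^p$ changes it by at most $Ce^{-cK}$. Each of the $p$ factors is now a finite rank operator plus an error $O(1/K)$. Their product is within $CK^{-p}$ of an operator of rank at most $CK^{C_0}$. Applying this with every radius $K'\ge K$ gives the singular value bound. $\Box$

### 9.4 Identification of the limit

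In the next lemma the network may change with $N$, provided $N\ge N_0$.

**Lemma 9.3.** *Fix $\bar X$. There is a bounded operator $\bar{\mathcal R}$ on $L^2$, depending only on $\bar X$, with the following property. If $\|f_N\|\le C$ and $\iota f_N\to\Phi$ weakly, then $\iota\mathcal R_Xf_N\to\bar{\mathcal R}\Phi$ in $L^2_{\rm loc}$.*

*Moreover, for every unit square $Q$, the local trace*

$$\operatorname{tr}_Q(X)=\sum_{v\in NQ}\operatorname{tr}\mathcal R_X^p(v,v)$$

*has a limit depending only on $Q$ and $\bar X$.*

**Proof.** Put $\psi_N=\mathcal R_Xf_N$. By Lemmas 9.1 and 9.2, $\iota\psi_N$ has subsequential limits $\Psi\in L^2$, and each satisfies

$$\tfrac14S\cdot\nabla\Psi+\Psi=\Phi\quad\text{off }\bar X .\tag{9.7}$$

We must determine the behaviour at a branch point, which we translate to $0$. Let $g$ be a cutoff equal to one near $0$ and vanishing near the other branch points. Identify $\mathbb R^2$ with $\mathbb C$, and put $f=\overline{g\Psi}$. Then $S\cdot\nabla(g\Psi)=2\bar\partial f\in L^2$.

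Expand $f=\sum_{j\in\mathbb Z+1/2}f_j(r)e^{ij\vartheta}$. The functions $u_j=r^j(r^{-j}f_j)'$ satisfy $\sum_j\|u_j\|^2_{L^2(r\,dr)}<\infty$. Integrate from infinity when $j>0$ and from zero when $j<0$. Cauchy–Schwarz gives

$$|f_j(r)-b_jr^j|\le\|u_j\|/\sqrt{2|j|},$$

with constants $b_j$ which vanish for $j>0$. Square integrability also forces $b_j=0$ for $j<-1/2$. Thus $f-bz^{-1/2}$, where $b=b_{-1/2}$, is bounded in mean square on small circles. Green's formula yields $\int2f\bar\partial f=-\pi b^2$. In real terms,

$$\langle g\Psi,S\cdot\nabla(g\Psi)\rangle=-\pi\operatorname{Re}b^2,\qquad\langle g\Psi,J\,S\cdot\nabla(g\Psi)\rangle=\pi\operatorname{Im}b^2 .\tag{9.8}$$

Now let $\widetilde\psi_N=g(\cdot/N)\psi_N$. It is slow, and $\iota\widetilde\psi_N\to g\Psi$ strongly. By Lemma 9.1(b), $\iota ND\widetilde\psi_N\to\frac14S\cdot\nabla(g\Psi)$ weakly. Using Lemma 9.1(a), we may pass to the limit in (9.4), multiplied by $N$. The first quantity in (9.8) is therefore nonnegative and the second vanishes. Hence

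$$b\in i\mathbb R\quad\text{at every branch point}.\tag{9.9}$$

This is a real linear condition, and it makes the $L^2$ solution of (9.7) unique. Indeed, take $\Phi=0$, pair (9.7) with $\Psi$ times a cutoff, and let the cutoff tend to one. This gives

$$\|\Psi\|^2+\frac\pi4\sum_{\bar X}|b|^2=0.$$

By (G3), $\iota\iota^*\to I$ strongly, so every $\Phi\in L^2$ arises from some sequence $f_N$. Thus (9.7) and (9.9) define $\bar{\mathcal R}$, and the first assertion follows. Iteration gives it for $p$-th powers as well.

We use the following elementary fact. Operators whose singular values are uniformly $O(j^{-2})$ converge in trace norm if they converge in operator norm. By Lemmas 9.1(a) and 9.2, and cyclicity of the trace,

$$\operatorname{tr}_Q(X)=\operatorname{Tr}C_N+o(1),\qquad C_N=1_B\,\iota\,\mathcal R_X^p\,1_{NQ}\,\iota^*,$$

where $B$ is a fixed disk containing a neighbourhood of $Q$.

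The self-adjoint operators $\iota1_{NQ}\iota^*$ converge strongly to $1_Q$. Hence, whenever $\Phi_N\to\Phi$ weakly, $C_N\Phi_N$ converges strongly to $1_B\bar{\mathcal R}^p1_Q\Phi$. The limit operator inherits the singular value bound and is compact. It follows that $C_N$ converges in operator norm, and so in trace norm. $\Box$

**Lemma 9.4.** *Let $Q\subset B(K)$ be a unit square. If $x\in X$ and $\operatorname{dist}(x/N,Q)\ge\varepsilon K$, then*

$$|\operatorname{tr}_Q(X)-\operatorname{tr}_Q(X\setminus\{x\})|\le Ce^{-cK},$$

*with $c,C$ also depending on $\varepsilon$.*

**Proof.** Direct the ray from $x$ away from $NQ$. By (G1) and (9.1), the operator

$$1_{NQ}\big(\mathcal R_X^p-\mathcal R_{X\setminus\{x\}}^p\big)1_{NQ}$$

has norm at most $Ce^{-cK}$. By Lemma 9.2, its singular values are at most $CK^pj^{-2}$. Sum the minimum of these two bounds over $j$. $\Box$

### 9.5 The exponent

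Sum the local traces over a tiling by unit squares. Lemmas 9.3 and 9.4 show that

$$\Theta_{\{0\}}(N)\longrightarrow\bar\Theta\qquad(N\to\infty),\tag{9.10}$$

uniformly over networks with $N_0\le N$, for a constant $\bar\Theta$ independent of the network. By (9.2) and (9.3), on either network,

$$2\log E\sigma(0)=-(\bar\Theta+o(1))\log(1/t).$$

For the triangular lattice Ising model the spontaneous magnetisation is known [15]; see also the proof of Baxter's formula in [5]. It is given by

$$(E\sigma(0))^8=1-\frac{16y^3}{(1-y)^3(1+3y)},\qquad y=e^{-4\beta_{\rm I}}=\varrho^2/3 .$$

The right side has a simple zero at $\varrho=1$. Therefore $\bar\Theta=1/4$. This proves the almost sure assertion in (i), and hence $m\ge t^{1/8+o(1)}$.

For the upper bound on $m$, fix a small $\varepsilon$ and put $t_1=t^{5\varepsilon}$. The event $\{N_0>t^{-\varepsilon}\}$ has probability $O(t)$. On its complement, subtract (9.2) at $t_1$ from (9.2) at $t$. Since the magnetisation at $t_1$ is at most one,

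$$2\log E\sigma(0)\le-\int_0^{1/t}\Big[(1-tN)^{p-1}-(1-t_1N)_+^{p-1}\Big]\Theta_{\{0\}}(N)\,\frac{dN}N .$$

The bracket lies between $0$ and $pt_1N$. By (9.3), the range $N\le t^{-\varepsilon}$ contributes $O(t^\varepsilon)$. By (9.10), the remaining range contributes

$$-\big(\tfrac14+o(1)\big)(1-5\varepsilon)\log(1/t),$$

uniformly. Letting $\varepsilon\to0$ proves (i).

### 9.6 Correlation functions

Let $X=\{x_1/t,\dots,x_n/t\}$ and

$$\Delta(N)=\Theta_X(N)-\sum_i\Theta_{\{x_i/t\}}(N).$$

By (9.2), twice the logarithm of the ratio in (ii) equals

$$-\int_0^{1/t}(1-tN)^{p-1}\Delta(N)\,\frac{dN}N.$$

Only closed walks winding around at least two points of $X$ contribute to $\Delta$. Their length is at least $c/t$. For each fixed $N_1$, Lemma 2.2 and the exponential decay of $b_n$ thus show that the range $N\le N_1$ contributes $o(1)$. Choose $N_1\ge N_0$ large enough for the preceding lemmas.

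In the remaining range write $N=1/(ut)$, with $u\ge1$. Then $\bar X=\{ux_1,\dots,ux_n\}$. For a unit square $Q$, let $ux_j$ be the nearest of these points. The contribution of $Q$ to $\Delta$ is

$$\big[\operatorname{tr}_Q(X)-\operatorname{tr}_Q(\{x_j/t\})\big]-\sum_{i\ne j}\big[\operatorname{tr}_Q(\{x_i/t\})-\operatorname{tr}_Q(\emptyset)\big].$$

Every point $ux_i$ with $i\ne j$ is at distance at least $c(u+\operatorname{dist}(0,Q))-2$ from $Q$. By Lemmas 9.2 and 9.4, the contribution is bounded by $Ce^{-c(u+\operatorname{dist}(0,Q))}$. By Lemma 9.3, it converges for fixed $u$ and $Q$.

Hence $\Delta(1/(ut))$ converges to a function $\bar\Delta(u)$ independent of the network, and dominated convergence gives (ii) with

$$F(x_1,\dots,x_n)=\exp\Big(-\frac12\int_1^\infty(1-u^{-1})^{p-1}\bar\Delta(u)\,\frac{du}u\Big).$$

The same argument applies on the honeycomb lattice, so $F$ is the Ising limit. This completes the proof of Theorem 1.3. $\Box$

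## 10 Appendix

### 10.1 Proof of Lemma 1.1

Attach Grassmann variables $\xi_v=(\xi_{v,1},\xi_{v,2})^T$ to each vertex, and put $\xi_v[\vartheta]=s(\vartheta)^T\xi_v$. Then

$$\xi_v[\vartheta+2\pi]=-\xi_v[\vartheta],\qquad\xi_v[\vartheta]\,\xi_v[\vartheta']=\sin\frac{\vartheta'-\vartheta}2\ \xi_{v,1}\xi_{v,2}.$$

For an edge from $u$ to $v$ with direction $\vartheta$, the element $t_{uv}=-\xi_u[\vartheta]\xi_v[\vartheta+\pi]$ depends neither on the orientation nor on the lift of $\vartheta$. Define

$$\mathcal S=\sum_v\xi_{v,1}\xi_{v,2}+\frac{2\varrho}k\sum_{[u,v]}\varsigma_{uv}t_{uv}=\tfrac12\xi^T\mathsf A\xi,\qquad\mathsf A=-J(I-\varrho W_U^\varsigma).$$

In the Berezin integral of $e^{\mathcal S}$, each edge is used at most once and each vertex has degree zero or two. The surviving terms are therefore families of disjoint contours.

Traverse a contour with continuously lifted directions. Each intermediate vertex gives $\sin((\phi-\pi)/2)=-\cos(\phi/2)$. At the initial vertex, moving the first variable past the last gives a minus sign. The total turning $\pm2\pi$ gives another. So this vertex also contributes $-\cos(\phi/2)$. These signs cancel those in the $t_{uv}$, and $\operatorname{Pf}\mathsf A=Z_U^\varsigma$.

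By (1.3), the determinant has no zero for $0\le\varrho<1$. Since $Z^\varsigma_U=1$ at $\varrho=0$, it is the positive square root.

The Gaussian integration formula gives

$$\int\xi_v\xi_u^Te^{\mathcal S}=-\operatorname{Pf}(\mathsf A)\,\mathsf A^{-1}(v,u)=-Z_U^\varsigma G_U^\varsigma(v,u)J .$$

For $u=v$, the left side is $-Z^\varsigma_{U\setminus\{v\}}J$. For $u\ne v$, the surviving terms consist of a self-avoiding walk from $u$ to $v$ and contours disjoint from it. The same multiplication along the walk gives

$$-\prod_{i=1}^{n-1}\cos(\phi_{v_i}/2)\ s(\vartheta_n)s(\vartheta_1)^TJ$$

times its edge factors. This is (1.4). $\Box$

### 10.2 Geometry of the network

On the honeycomb lattice, (G1) and (G3) follow from periodicity and threefold symmetry. We consider the Poisson network.

The number of lines separating two unit disks at distance $r$ is Poisson with mean at least $2r-C$. A walk meets at most one new line at each step, so this number bounds the graph distance from below. If it is positive, the two disks do not meet a common cell. The number of lines meeting a unit disk is Poisson with bounded mean.

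Poisson tail estimates and a union bound over lattice centres now give (G1), with failure probability at most $N^Ce^{-c\log^2N}$. With $C\log L$ in place of $\log^2N$, the same estimate gives the distance bound in (G2).

For (G3) we have $\lambda_0=\pi$. The matrix sum is a Poisson sum over lines, with $O(h)$ terms on average, each of size $O(1/h)$. Its mean is $\frac\pi2I$. Bernstein's inequality bounds the probability of a deviation $h^{-1/3}$ by $Ce^{-ch^{1/3}}$.

By Mecke's formula, the vertices on a given line $l$ form a Poisson process of intensity $2$. Hence, outside an event of stretched exponentially small probability,

$$\sum_{v\in l}\zeta_h(x-v)=2\int_l\zeta_h(x-y)\,d\ell(y)+O(h^{-4/3}),$$

and the squared gaps on $l\cap B(x,2h)$ sum to $O(h)$. Summing over the $O(h)$ relevant lines proves the other two bounds. A union bound over polynomially fine nets in $x$ and $N$ proves (G3) and the tail estimate for $N_0$.

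Finally, the lines passing within $L^{3/4}$ of two given points of $B(KL)$ have intensity at least $cL^{1/2}$. With probability tending to one, such a line exists for every pair. With the same probability, every segment of length $r$ in $B(2KL)$ is crossed by at most $3r+\log^2L$ lines.

To construct a connector, go from $u$ to such a line along cell boundaries, follow the line, go to $v$ along cell boundaries, and erase loops. By (G1), the two end portions have $O(L^{3/4}\log^6L)$ vertices. This gives all the stated connector bounds. The expected number of pairs of lines meeting $B(2KL)$ with angle below $L^{-5}$ is $O(L^{-3})$, which completes the proof of (G2). $\Box$
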